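\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\diver}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Liouville theorem for stable solutions]{A short proof of the Liouville theorem for stable solutions up to dimension ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction and main results}

In the plane, a superharmonic function with finite infimum is constant. From dimension three on there are many counterexamples, and some of them, such as $(1+|x|^2)^{-(N-2)/2}$, even solve an autonomous semilinear equation. Dupaigne and Farina \cite{DF} discovered that, for such equations, stability restores the planar picture up to dimension ten. Their proof draws on the regularity theory of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. We give a direct proof, starting from the definition of stability. Besides integration by parts, it uses only H\"older's inequality, the mean value inequality and one application of Sobolev's inequality.

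\medskip

The result in question is \cite[Theorem 1]{DF}.

\begin{theorem}\label{th:main}
Let $N\le10$, let $f:\R\to[0,+\infty)$ be locally Lipschitz, and let $u\in C^2(\R^N)$ be a stable solution of
\begin{equation}\label{eq}
-\Delta u=f(u)\qquad\text{in $\R^N$.}
\end{equation}
If $\inf_{\R^N}u>-\infty$, then $u$ is constant.
\end{theorem}

Stability means that
\begin{equation}\label{stab}
\int V\varphi^2\le\int|\nabla\varphi|^2\qquad\text{for all $\varphi\in C^1_c(\R^N)$,}
\end{equation}
where $V=f'(u)$ if $f\in C^1$. For locally Lipschitz $f$, we ask only that \eqref{stab} hold for some $V\in L^\infty_{loc}(\R^N)$ which equals $f'(u)$ a.e.\ in $\{\nabla u\ne0\}$.\footnote{In this open set $u$ is a local coordinate, so $f'(u)$ exists a.e. Moreover $\nabla(f(u))=V\nabla u$ a.e.\ in $\R^N$, since $f(u)$ is differentiable with zero gradient at every critical point of $u$.} This covers the definitions of both \cite{CFRS} and \cite{FSV}.

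\medskip

The proof measures the energy of $u$ by the decrease of the function
$$
m(R)=\min_{\overline{B_R}}u .
$$
With a few more lines, it tells how fast a nonconstant solution must go to $-\infty$.

\begin{theorem}\label{th:rate}
Let $f$ be as above and let $u\in C^2(\R^N)$ be a nonconstant stable solution of \eqref{eq}. There is $c>0$ such that, for all large $R$,
\begin{itemize}
\item[i)] $m(R)\le-c\ln R$, if $N\le10$;
\item[ii)] $m(R)\le-cR^\alpha$, if $N\le9$, where $\alpha>0$ is an absolute constant.
\end{itemize}
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item Theorem \ref{th:main} fails for $N\ge11$, see \cite{Fa}. For bounded radial solutions it goes back to \cite{CC,Vi}.
\item Part ii) of Theorem \ref{th:rate} contains the second Liouville theorem of \cite{DF}, where $N\le9$ and $u\ge-C\ln(2+|x|)$. Part i) is optimal for $N=10$, as $u=-\frac12\ln(1+|x|^2)$ shows, see \cite{PZZ}.
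\item Only the proofs are new. Theorem \ref{th:rate} is known in substance: see Peng, Zhang and Zhou \cite[Theorem 1.5]{PZZ} for two-sided growth conditions, and Huang, Zhou and Zou \cite[Theorem 1.7]{HZZ} for one-sided conditions and sign-changing $f$.
\end{itemize}
\end{remark}

To explain what is simplified, we recall where the difficulty lies. The earlier proofs of Theorem \ref{th:main} that we know combine a lower bound on the growth of the energy with the following upper bound, or a variant of it. We shall not use this result.

\begin{thmx}[{\cite[Proposition 2.5]{CFRS}}]\label{th:A}
For $f\ge0$ locally Lipschitz, every stable solution $u\in C^2(B_1)$ of $-\Delta u=f(u)$ in $B_1$ satisfies $\|\nabla u\|_{L^2(B_{1/2})}\le C(N)\|u\|_{L^1(B_1)}$.
\end{thmx}

In \cite{CFRS}, one first estimates the energy on each level set and deduces a $W^{1,2+\gamma}$ bound. This is interpolated with a $W^{1,1}$ bound for superharmonic functions, and the error is removed by Simon's covering and absorption lemma. Cabr\'e \cite{Ca1} shortened the argument by means of a weighted Hessian estimate and interpolation inequalities in small cubes, again followed by Simon's lemma. The energy estimate of \cite{HZZ} uses level sets and the Michael--Simon inequality.

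Our substitute is Lemma \ref{lem:upper}, which bounds the scaled energy in $B_R$ by $(m(R)-m(4R))^2$. We apply Sobolev's inequality to $|\nabla u|^2$ itself, and close the estimate by a single use of H\"older's inequality, with exponents chosen so that the same weighted norm appears on both sides. No level sets, coverings or iteration are involved. Since $m(R)-m(4R)\to0$ when $u$ is bounded below, the weighted $o(\ln R)$ estimate and the logarithmic cut-off of \cite{DF} are not needed either.

The two test functions are the usual ones, and we reprove what we need about them. Inequality \eqref{sz} is due to Sternberg and Zumbrun \cite{SZ}. Lemma \ref{lem:lower} is \cite[Lemma 2.1]{CFRS} with the truncated weight of \cite[Lemma 1.7]{PZZ}. The idea of using the sign of $\Delta u$ through $\diver(|\nabla u|\nabla u)$ comes from \cite{CFRS}, and \eqref{point} is a pointwise form of the weighted Hessian estimate of \cite{Ca1}. The bound on the vector $X$ below and the exponent $2N/(N-1)$ also appear in \cite{HZZ}. The logarithmic estimate in \eqref{super} is classical \cite{Mo}, and so is the use of high powers of a cut-off, see e.g.\ \cite{Fa}.

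\section{Stable solutions bounded below}

\noindent{\bf Proof of Theorem \ref{th:main}.}
Adding dummy variables preserves \eqref{eq}, the function $m$ and, by Fubini's theorem, stability. So we may assume $3\le N\le10$. We write $C$ for constants depending only on $N$, $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, and
$$
w=|\nabla u|,\qquad r=|x|,\qquad u_r=\frac xr\cdot\nabla u,\qquad \zeta(x)=\min\{1,(2-|x|)^+\}.
$$
The function $w$ is locally Lipschitz. By mollification, \eqref{stab} holds for Lipschitz $\varphi$ with compact support. Differentiating \eqref{eq}, we see that the $C^1$ functions $u_i=\partial_iu$ and $z=x\cdot\nabla u$ satisfy, in the weak sense,
\begin{equation}\label{lin}
-\Delta u_i=Vu_i,\qquad -\Delta z=Vz-2\Delta u .
\end{equation}
We bound the energy from above and from below in two lemmas. Neither assumes that $u$ is bounded below.

\begin{lemma}\label{lem:upper}
For every $R>0$,
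$$
R^{2-N}\int_{B_R}w^2\le C\big(m(R)-m(4R)\big)^2 .
$$
\end{lemma}

\noindent{\bf Proof.}
Since $u(Rx)$ is a stable solution for the nonlinearity $R^2f$, we may take $R=1$.

\smallskip
\emph{Step 1: Sobolev's inequality for $w^2$.}
Let $\eta$ be Lipschitz with compact support. Multiply the equation for $u_i$ by $u_i\eta^2$, integrate and sum over $i$:
$$
\int Vw^2\eta^2=\int|D^2u|^2\eta^2+2\int w\eta\,\nabla w\cdot\nabla\eta .
$$
Comparing with \eqref{stab} for $\varphi=w\eta$, we get
\begin{equation}\label{sz}
\int\A^2\eta^2\le\int w^2|\nabla\eta|^2,\qquad\text{where }\A=\big(|D^2u|^2-|\nabla w|^2\big)^{1/2}.
\end{equation}
We claim that
\begin{equation}\label{point}
|\nabla(w^2)|+\diver(w\nabla u)\le3\sqrt N\,w\A .
\end{equation}
Both $w^2$ and $w\nabla u$ are $C^1$, with zero derivative where $w=0$. At a point where $w>0$, choose axes such that $\nabla u=we_N$. There $\nabla w=(u_{1N},\dots,u_{NN})$ and $\A^2=\sum_{i<N}\sum_{j\le N}u_{ij}^2$, so that the vector
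$$
X=\nabla w-(\Delta u)e_N=\Big(u_{1N},\dots,u_{N-1,N},-\sum_{i<N}u_{ii}\Big)
$$
satisfies $|X|\le\sqrt N\A$. As $\Delta u\le0$, we have $|\nabla w|\le|X|-\Delta u$ and $\partial_Nw\le|X|+\Delta u$. Hence $2|\nabla w|+\partial_Nw+\Delta u\le3|X|$, and multiplying by $w$ gives \eqref{point}.

Integrate \eqref{point} against $\eta^2$. By the Cauchy--Schwarz inequality and \eqref{sz},
$$
\int|\nabla(w^2\eta^2)|\le4\int w^2|\eta||\nabla\eta|+3\sqrt N\int w\A\eta^2\le C\|w\eta\|_2\,\|w\nabla\eta\|_2 .
$$
Now set
$$
k=2N+1,\qquad p=\frac{2N}{N-1},\qquad I=\|w\zeta^k\|_2<+\infty,
$$
and take $\eta=\zeta^{k+1}$, so that $\eta+|\nabla\eta|\le C\zeta^k$. Sobolev's inequality $\|g\|_{N/(N-1)}\le C\|\nabla g\|_1$, applied to $g=w^2\eta^2$, yields
\begin{equation}\label{sob}
\|w\zeta^{k+1}\|_p\le CI .
\end{equation}

\smallskip
\emph{Step 2: superharmonicity.}
For $\varepsilon>0$, the function $v=u-m(4)+\varepsilon$ is positive and superharmonic in $B_4$. Pick $y\in\overline{B_1}$ with $u(y)=m(1)$. Then
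\begin{equation}\label{super}
\|w\zeta/v\|_{L^2(B_2)}\le2\|\nabla\zeta\|_2,\qquad \|v\|_{L^1(B_2)}\le|B_3|\,v(y).
\end{equation}
Indeed, testing $-\Delta v\ge0$ with $\zeta^2/v$ gives $\int(w\zeta/v)^2\le2\int(w\zeta/v)|\nabla\zeta|$, whence the first bound. The second is the mean value inequality in $B_3(y)$, since $B_2\subset B_3(y)\subset B_4$.

\smallskip
\emph{Step 3: H\"older's inequality.}
In $B_2$ we have the identity
$$
(w\zeta^k)^k=(w\zeta^{k+1})^{k-1}\cdot\frac{w\zeta}{v}\cdot v .
$$
Raise it to the power $2/k$ and integrate, using H\"older's inequality with the conjugate exponents $\frac{k}{2N-2}$, $k$ and $\frac k2$. With \eqref{sob} and \eqref{super}, this gives
$$
I^k\le\|w\zeta^{k+1}\|_p^{k-1}\,\|w\zeta/v\|_{L^2(B_2)}\,\|v\|_{L^1(B_2)}\le CI^{k-1}v(y).
$$
Thus $\|w\|_{L^2(B_1)}\le I\le C(m(1)-m(4)+\varepsilon)$, and we let $\varepsilon\to0$.
\hfill$\square$

\begin{lemma}\label{lem:lower}
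For every $R\ge1$,
$$
\int_{B_1}w^2+\frac{10-N}{4}\int_{B_R\setminus B_1}r^{2-N}u_r^2\le CR^{2-N}\int_{B_{2R}}w^2 .
$$
\end{lemma}

\noindent{\bf Proof.}
Let $\eta=\eta(r)$ be Lipschitz with compact support. By \eqref{stab} for $\varphi=z\eta$, and \eqref{lin} tested with $z\eta^2$,
$$
0\le\int|\nabla(z\eta)|^2-\int Vz^2\eta^2=\int z^2|\nabla\eta|^2-2\int z\,\Delta u\,\eta^2 .
$$
Insert Rellich's identity $2z\Delta u=(N-2)w^2+\diver(2z\nabla u-w^2x)$ and integrate by parts:
$$
\int\Big\{\big((N-2)\eta^2+2r\eta\eta'\big)w^2-\big(4r\eta\eta'+r^2\eta'^2\big)u_r^2\Big\}\le0 .
$$
Take $\eta=\min\{1,r^{-a}\}\,\zeta(x/R)$ with $a=\frac{N-2}2$. In $B_1$, the integrand equals $(N-2)w^2$. In $B_R\setminus B_1$, where $r\eta'=-a\eta$, it equals
$$
a(4-a)\,r^{2-N}u_r^2=\frac{(N-2)(10-N)}{4}\,r^{2-N}u_r^2 .
$$
In $B_{2R}\setminus B_R$, its absolute value is at most $CR^{2-N}w^2$. Dividing by $N-2$ proves the lemma.
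\hfill$\square$

\medskip

Together, the two lemmas give, for all $R\ge1$,
\begin{equation}\label{key}
\int_{B_1}w^2+\frac{10-N}{4}\int_{B_R\setminus B_1}r^{2-N}u_r^2\le C\big(m(2R)-m(8R)\big)^2 .
\end{equation}
The function $m$ is nonincreasing. If $u$ is bounded below, $m$ has a finite limit, and the right-hand side tends to $0$ as $R\to+\infty$. Since $N\le10$, it follows that $\nabla u=0$ in $B_1$. Any point can serve as the origin, so $u$ is constant. This proves Theorem \ref{th:main}.
\hfill$\square$

\section{Stable solutions unbounded below}

\noindent{\bf Proof of Theorem \ref{th:rate}.}
A translation affects only the constant $c$ and the range of $R$, so we assume $\nabla u(0)\ne0$. We add dummy variables to reach $N=10$ in case i) and $N=9$ in case ii).

\smallskip
i) By \eqref{key}, there is $\delta>0$ such that $m(\rho)-m(4\rho)\ge\delta$ for all $\rho\ge2$. Hence $m(2\cdot4^j)\le m(2)-j\delta$ for all integers $j\ge0$, and the claim follows since $m$ is nonincreasing.

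\smallskip
ii) Let $J(R)$ be the left-hand side of \eqref{key}. It is nondecreasing and $J(1)>0$. We use hole filling as in \cite{CFRS,Ca1}, with the following direct comparison in place of the radial Poincar\'e inequality of \cite{Ca2}.

Let $R\ge1$. By the minimum principle, $m(8R)=u(y)$ for some $y\in\partial B_{8R}$. Set $D=B_{2R}(y)$. The mean value inequality gives $\fint_Du\le m(8R)$, while $u(x/5)\ge m(2R)$ for $x\in D$, because $|x|<10R$. Therefore
$$
m(2R)-m(8R)\le\fint_D\big(u(x/5)-u(x)\big)\,dx\le10R\int_{1/5}^1\Big(\fint_{tD}|u_r|\Big)dt .
$$
For $\frac15\le t\le1$, the ball $tD$ lies in $B_{10R}\setminus B_R$ and has radius at least $2R/5$. So, by \eqref{key} and the Cauchy--Schwarz inequality,
$$
J(R)\le C\big(m(2R)-m(8R)\big)^2\le CR^{-7}\int_{B_{10R}\setminus B_R}u_r^2\le C\big(J(10R)-J(R)\big).
$$
Thus $J(10R)\ge10^{2\alpha}J(R)$ for an absolute constant $\alpha>0$, and so $J(R)\ge(R/10)^{2\alpha}J(1)$ for all $R\ge1$. Using \eqref{key} once more, we find $c'>0$ such that
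$$
u(0)-m(8R)\ge m(2R)-m(8R)\ge c'R^\alpha\qquad\text{for all $R\ge1$,}
$$
which proves ii).
\hfill$\square$

\end{document}
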